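\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem*{SD}{Supply--Demand Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\title{Classical simulation of noisy quantum channels:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Frenkel's theorem that a noisy quantum channel can be
simulated by a classical channel with the same number of states and the same
noise. We simulate the eigenbasis of each state, so that the eigenvalues enter
only linearly and no inequality for them is needed.
\end{abstract}

\section*{Introduction}

A sender who is given one of $l$ inputs and a receiver who announces one of $k$
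outputs produce a \emph{transition matrix}: the $k\times l$ matrix whose $(i,j)$
entry is the probability that input $j$ leads to output $i$. We identify a
\emph{channel} with the collection of transition matrices it \emph{affords}. One
channel \emph{can be simulated} by another if everything afforded by the first
lies in the convex hull of what is afforded by the second. The convex hull
accounts for randomness shared by the two parties.

Frenkel and Weiner \cite[Theorem 3]{FW} showed that $n$ classical states suffice
to simulate an $n$-level quantum system. Frenkel \cite[Theorem 2.4]{F} extended
this to noisy systems: the classical states can be taken at least as mixed as
the quantum states they replace. His proof, the only one we know of, describes
the admissible classical states by majorization and applies the Farkas Lemma to
the resulting system of $(2^n+n)k^n$ inequalities. The dual statement is then
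verified using von Neumann's trace inequality, the positivity of mixed
discriminants, and three lemmas that bound partial sums of eigenvalues from
below.

None of this is needed below. The two parties share a random list of $n$
outputs. Given any orthonormal basis, the sender can reorder the list, at
random, so that its $r$-th item is distributed as the outcome of measuring the
$r$-th basis vector. She does this for an eigenbasis of her state, and points to
the $r$-th item with probability equal to the $r$-th eigenvalue. Her classical
state is then a permutation of the spectrum, so it is exactly as noisy as the
quantum state.

The reordering comes from Lemma~\ref{order}. That lemma is not new: it follows
from Lyons' stochastic domination theorem for determinantal measures
\cite[Section 6]{L} and his treatment of subspaces of codimension one
\cite[Section 10]{L}. See also \cite{T} for a proof of the domination theorem.
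We do not assume these results. In Section~\ref{det}, the lemma is derived
directly from a norm bound and the Supply--Demand Theorem, a weighted form of
Hall's theorem that was already used in the noiseless case \cite{FW}. Aaronson
\cite{A} obtains couplings from unitary matrices in a similar way. Our
contribution is the observation, in Section~\ref{quantum}, that Frenkel's
theorem follows from the lemma by linearity. Section~\ref{future} mentions two
questions.

\bigskip\noindent
\textbf{Notations and terminology.}
We write $[k]=\{1,\dots,k\}$. The standard basis of $\C^d$ is $e_1,\dots,e_d$,
and $\psi(s)$ is the $s$-th coordinate of a vector $\psi$. For a matrix $M$ with
$d$ rows and a set $S\subseteq[d]$, the submatrix formed by the rows in $S$ is
$M_S$. \emph{Stochastic} matrices are those whose columns are probability
vectors. A \emph{POVM} consists of positive semidefinite matrices
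$E_1,\dots,E_k\in M_n(\C)$ whose sum is the identity $\mathbf 1$. By a
\emph{density matrix} we mean a positive semidefinite $\rho\in M_n(\C)$ with
$\tr\rho=1$.

\section{Determinantal measures}\label{det}

We recall two standard tools. The first is the usual inner product on the
exterior algebra of $\C^d$. For every orthonormal basis $u_1,\dots,u_d$ of
$\C^d$, the products
\[
u_S=u_{s_1}\wedge\dots\wedge u_{s_r},\qquad
S=\{s_1<\dots<s_r\}\subseteq[d],
\]
including $u_\emptyset=1$, form an orthonormal basis of this algebra. It follows
that
\begin{equation}\label{contr}
\|\eta\wedge u\|\le\|\eta\|\qquad\text{for every $\eta$ and every unit vector }
u\in\C^d.
\end{equation}
Indeed, choose the basis so that $u_d=u$. Multiplication by $u$ kills the $u_S$
with $d\in S$ and takes the others to distinct basis elements.

The second tool is \cite[Corollary 2.1.5]{LP}, in the following form.

\begin{SD}
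Let $\alpha$ and $\beta$ be probability distributions on the two vertex classes
of a finite bipartite graph. Suppose that
$\beta(\mathcal B)\le\alpha(N(\mathcal B))$ for every subset $\mathcal B$ of the
second class, where $N(\mathcal B)$ is the set of its neighbors. Then some
probability distribution on the edges has marginals $\alpha$ and $\beta$.
\end{SD}

\begin{Lemma}\label{order}
Let $\Psi$ be a complex $d\times n$ matrix with orthonormal columns
$\psi_1,\dots,\psi_n$. There is a random sequence $s_1,\dots,s_n$ of distinct
elements of $[d]$ such that
\begin{enumerate}
\item[\rm(a)] $\Prob(\{s_1,\dots,s_n\}=S)=|\det\Psi_S|^2$ for all $n$-element
sets $S\subseteq[d]$;
\item[\rm(b)] $\Prob(s_r=s)=|\psi_r(s)|^2$ for all $r\in[n]$ and $s\in[d]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Extend the columns to an orthonormal basis $\psi_1,\dots,\psi_d$. For
$0\le r\le n$, write
\[
\xi_r=\psi_1\wedge\dots\wedge\psi_r=\sum_{|S|=r}\xi_r(S)\,e_S .
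\]
This is a unit vector, so $P_r(S)=|\xi_r(S)|^2$ is a probability distribution on
the $r$-element subsets of $[d]$.

Let $r\ge1$, and join each $r$-element set to its $(r-1)$-element subsets. Given
a family $\mathcal B$ of $r$-element sets, put
$\eta=\sum_{T\in N(\mathcal B)}\xi_{r-1}(T)\,e_T$. The coefficient of $e_S$ in
$\xi_r=\xi_{r-1}\wedge\psi_r$ involves $\xi_{r-1}(T)$ only for $T\subset S$. For
$S\in\mathcal B$, it is therefore also the coefficient of $e_S$ in
$\eta\wedge\psi_r$. By \eqref{contr},
\[
P_r(\mathcal B)\le\|\eta\wedge\psi_r\|^2\le\|\eta\|^2=P_{r-1}(N(\mathcal B)).
\]
The Supply--Demand Theorem now lets us add one random element to a
$P_{r-1}$-distributed set so as to get a $P_r$-distributed set. Starting from
$S_0=\emptyset$ and doing this for $r=1,\dots,n$, we obtain random sets
$S_r=\{s_1,\dots,s_r\}$ with distributions $P_r$. Since $\xi_n(S)=\det\Psi_S$,
we have (a).

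For (b), compute $\|\xi_r\wedge e_s\|^2$ first in the basis $(e_S)$ and then,
using $e_s=\sum_m\overline{\psi_m(s)}\,\psi_m$, in the basis $(\psi_S)$. This
gives
\[
\Prob(s\notin S_r)=\|\xi_r\wedge e_s\|^2=\sum_{m=r+1}^d|\psi_m(s)|^2 .
\]
Hence
$\Prob(s_r=s)=\Prob(s\notin S_{r-1})-\Prob(s\notin S_r)=|\psi_r(s)|^2$.
\end{proof}

\section{Noisy quantum channels}\label{quantum}

We use the definitions of \cite{F}. Fix convex sets $K_1,\dots,K_l$ of
probability vectors of length $n$, each closed under permuting the coordinates.
The \emph{$(K_1,\dots,K_l)$-noisy quantum channel} affords the matrices
$(\tr E_i\rho_j)$ in which $E_1,\dots,E_k\in M_n(\C)$ is a POVM and each
$\rho_j$ is a density matrix whose vector of eigenvalues lies in $K_j$. The
\emph{$(K_1,\dots,K_l)$-noisy classical channel} affords the products $GX$ in
which $G$ is a stochastic 0-1 matrix of size $k\times n$, and $X$ is an
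$n\times l$ matrix whose $j$-th column lies in $K_j$ for each $j$. When all the
$K_j$ equal $K$, the two channels are called \emph{$K$-noisy}.

Placing the rows of $G$ and the columns of $X$ on the diagonals of the $E_i$ and
the $\rho_j$, we see that the quantum channel affords everything the classical
one does. The theorem concerns the opposite direction.

\begin{Th}[Frenkel]\label{main}
Every matrix afforded by the $(K_1,\dots,K_l)$-noisy quantum channel is a convex
combination of matrices afforded by the $(K_1,\dots,K_l)$-noisy classical
channel. This includes the case of $K$-noisy channels.
\end{Th}

\begin{proof}
Let $A=(\tr E_i\rho_j)$ be afforded by the quantum channel. As in Naimark's
dilation, stack the square roots $E_1^{1/2},\dots,E_k^{1/2}$ to form a
$d\times n$ matrix $V$, where $d=kn$. Then $V^*V=\sum_iE_i=\mathbf 1$. Let
$g(s)\in[k]$ be the index of the block containing row $s$.

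For each $n$-element set $S\subseteq[d]$, put $p_S=|\det V_S|^2$. We label the
$n$ classical states by the elements of $S$, in increasing order, and let $G_S$
be the $k\times n$ stochastic 0-1 matrix of the map $g\colon S\to[k]$. Neither
$p_S$ nor $G_S$ depends on the input.

Fix an input $j$ and write $\rho_j=\sum_{r=1}^n\mu_r\phi_r\phi_r^*$, where
$\mu=(\mu_1,\dots,\mu_n)\in K_j$ and the $\phi_r$ are the columns of a unitary
matrix $U$. Apply Lemma~\ref{order} to $\Psi=VU$. Since $\Psi_S=V_SU$ and
$|\det U|=1$, part (a) says that $\{s_1,\dots,s_n\}=S$ with probability $p_S$.
In particular, $\sum_Sp_S=1$. Part (b) gives
\begin{equation}\label{born}
\Prob(g(s_r)=i)=\sum_{s:\,g(s)=i}|(V\phi_r)(s)|^2
=\|E_i^{1/2}\phi_r\|^2=\phi_r^*E_i\phi_r .
\end{equation}

Define a random vector $x$, indexed by the set $\{s_1,\dots,s_n\}$, by
$x(s_r)=\mu_r$. For $p_S>0$, let $x_{S,j}$ be the conditional expectation of $x$
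given that this set is $S$. It is a convex combination of permutations of $\mu$,
so $x_{S,j}\in K_j$. When the set is $S$, the $i$-th coordinate of $G_Sx$ is the
sum of the $\mu_r$ with $g(s_r)=i$. Taking expectations and using \eqref{born},
we get
\[
\sum_{S:\,p_S>0}p_S\,(G_Sx_{S,j})(i)
=\sum_{r=1}^n\mu_r\,\Prob(g(s_r)=i)
=\sum_{r=1}^n\mu_r\,\phi_r^*E_i\phi_r=\tr E_i\rho_j .
\]
Thus $A=\sum_{S:\,p_S>0}p_S\,G_SX_S$, where $X_S$ has columns
$x_{S,1},\dots,x_{S,l}$. Each $G_SX_S$ is afforded by the classical channel.
\end{proof}

The proof gives a little more than the theorem states. The distribution of
$(s_1,\dots,s_n)$ depends on the eigenbasis but not on the eigenvalues, so
states with a common eigenbasis can all be encoded with the same random
permutation.

The shared randomness is that of \cite{FW} and \cite{F} in another form. By the
Cauchy--Binet formula,
$\sum_Sp_S\prod_{s\in S}t_{g(s)}=\det(t_1E_1+\dots+t_kE_k)$, so, apart from its
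order, the list $(g(s))_{s\in S}$ has the distribution defined there by mixed
discriminants.

\section{Future research}\label{future}

The receiver's strategy above is explicit, but the sender's comes from the
Supply--Demand Theorem on graphs with exponentially many vertices. Given $\Psi$
and $S$, can an ordering of $S$ as in Lemma~\ref{order} be sampled efficiently?

Frenkel \cite[Section 4]{F} asks whether the simulation can be arranged so that
every classical matrix in the convex combination obeys the Holevo bound of the
given quantum ensemble. Our argument does not settle this. It treats the
eigenbases of the $\rho_j$ one at a time, whereas the Holevo quantity depends on
their relative position.

\end{document}
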